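\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\allowdisplaybreaks[3]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The spatial logistic hierarchy and its Vlasov limit\\
by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the hierarchy of equations for the correlation functions of an
infinite population in $\R^d$ with dispersal and competition. Finkelshtein,
Kondratiev, Kozitsky and Kutoviy showed that: (a) if competition dominates
dispersal, the hierarchy has a unique sub-Poissonian solution on an explicit
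time interval; (b) this solution has a Vlasov limit, which for Poissonian data
is described by a nonlocal logistic equation. We derive these results, with
the same hypotheses, spaces and time interval, from one elementary contraction
estimate. No generation theorem, duality or Ovsyannikov expansion is needed.
\end{abstract}

\section{The Setup}

\subsection{Introduction}

Plants scatter their seeds and compete with their neighbors, so the growth of
a plant community depends on where its members stand. The model of Bolker and
Pacala \cite{BP} describes this at the level of individuals. A population is a
locally finite set $\gamma\subset\R^d$. Its member $x$ produces offspring at
$y$ with rate density $a^+(x-y)$, and dies at rate
$m+\sum_{y\in\gamma\setminus x}a^-(x-y)$.

Two basic questions are whether competition keeps an infinite population from
clustering, and whether a dense population follows a deterministic equation.
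Both were answered, on a bounded time interval and for every $m\geq0$, by
Finkelshtein, Kondratiev, Kozitsky and Kutoviy \cite{FKKK}. This note gives a
short proof of their main result.

\subsection{Correlation functions and their scaling}

A random population is described by its correlation functions $k^{(n)}$,
$n\geq 0$, the densities of its factorial moment measures. They are combined
into one function $k(\eta)$ of a finite set $\eta\subset\R^d$. For the Poisson
field with density $\varrho$, this function is
\[
e(\varrho,\eta):=\prod_{x\in\eta}\varrho(x).
\]
Accordingly, $k$ is called \emph{sub-Poissonian} if it grows at most
exponentially in the number of points $|\eta|$.

The correlation functions of the model obey an infinite linear hierarchy. The
Vlasov scaling replaces $a^-$ by $\eps a^-$ and multiplies $k(\eta)$ by
$\eps^{|\eta|}$. The hierarchy then becomes
\begin{equation}\label{hier}
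\frac{d}{dt}r_{t,\eps}=L_\eps r_{t,\eps},\qquad
r_{t,\eps}|_{t=0}=r_0,\qquad L_\eps=V+\eps C,
\end{equation}
with $V$ and $C$ given in Section~\ref{Sec2}. Here $\eps=1$ is the unscaled
model and $\eps=0$ is the Vlasov hierarchy, whose solution we denote by $r_t$.
The associated \emph{kinetic equation} is
\begin{equation}\label{kin}
\frac{d}{dt}\varrho_t=-m\varrho_t-(a^-\ast\varrho_t)\varrho_t+a^+\ast\varrho_t,
\qquad \varrho_t|_{t=0}=\varrho_0 .
\end{equation}

\subsection{The aims of the note}

We give self-contained proofs of the following facts:
\begin{itemize}
\item the problem \eqref{hier} has a unique sub-Poissonian solution on an
interval that does not depend on $\eps\in[0,1]$ (Theorems~\ref{T1}
and~\ref{T2}, which are Theorems 3.3 and 3.4 of \cite{FKKK});
\item $r_{t,\eps}\to r_t$ as $\eps\to0$ (Theorem~\ref{T3}, which contains
Theorem 3.5 of \cite{FKKK});
\item the problem \eqref{kin} is globally solvable, and
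$r_t=e(\varrho_t,\cdot)$ for Poissonian data (Theorem~\ref{T4} and
Corollary~\ref{Cor}, cf.\ Theorem 4.2 and Lemma 4.1 of \cite{FKKK}).
\end{itemize}
The difficulty is that $C$ is of size $|\eta|^2$, whereas Ovsyannikov's method
tolerates only the size $|\eta|$. In \cite{FKKK}, the quadratic terms are
therefore put into a semigroup, constructed in a predual space, and this
semigroup is then perturbed by the remaining terms.

We exponentiate only the death rate, which is a multiplication operator, and
use a norm whose weight grows with time. The death rate absorbs the remaining
quadratic term and the growth of the weight absorbs the linear ones. Both
effects appear in one exact derivative, see \eqref{key}. The resulting
contraction gives existence, uniqueness and convergence. Time-dependent weights
of this kind are borrowed from the treatment of the Boltzmann--Grad limit by
Ukai \cite{Ukai}, see also \cite[Chapter 5]{GST}. Other sources and later work
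are discussed in subsection~\ref{Concl}.

\section{The Framework and the Model}\label{Sec2}

Let $\mathcal{L}_n$ be the Banach space of real symmetric functions in
$L^\infty((\R^d)^n)$, and let $\mathcal{L}_0=\R$. By a function $k(\eta)$ we
mean a sequence of \emph{components} $k^{(n)}\in\mathcal{L}_n$, with
$k(\{x_1,\dots,x_n\})=k^{(n)}(x_1,\dots,x_n)$. Pointwise relations are
understood almost everywhere in each component.

Throughout, $m\geq0$, and $a^\pm\in L^1(\R^d)\cap L^\infty(\R^d)$ are even and
nonnegative. We write $\langle a^\pm\rangle$ for their integrals, $\|a^\pm\|$
for their $L^\infty$-norms, and
\[
E^\pm(\eta)=\sum_{x\in\eta}\sum_{y\in\eta\setminus x}a^\pm(x-y)
\leq\|a^\pm\|\,|\eta|^2 .
\]
The operators in \eqref{hier} are
\[
V=A_0+B,\qquad (A_0k)(\eta)=-m|\eta|k(\eta),\qquad Ck=-E^-k+Gk,
\]
where
\begin{align*}
(Bk)(\eta)&=\sum_{x\in\eta}\int_{\R^d}
\bigl[a^+(x-y)k(\eta\setminus x\cup y)-a^-(x-y)k(\eta\cup y)\bigr]dy,\\
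(Gk)(\eta)&=\sum_{x\in\eta}\sum_{y\in\eta\setminus x}a^+(x-y)k(\eta\setminus x).
\end{align*}
Thus $L_\eps$ is the operator $L^\Delta_{\eps,{\rm ren}}$ of \cite{FKKK}. For
each of these operators, the zeroth component of the image vanishes, and the
$n$-th one is a bounded linear function of $(k^{(n-1)},k^{(n)},k^{(n+1)})$.

\section{The Evolution of Correlation Functions}

\subsection{The statements}

For $\alpha\in\R$, let $\K_\alpha$ be the Banach space of all $k$ with
\[
\|k\|_\alpha:=\sup_{n\geq0}e^{\alpha n}\|k^{(n)}\|_{L^\infty}<\infty .
\]
This norm is nondecreasing in $\alpha$. Put
$c(\alpha)=\langle a^+\rangle+\langle a^-\rangle e^{-\alpha}$, which is
nonincreasing in $\alpha$. Inserting
$|k(\eta)|\leq e^{-\alpha|\eta|}\|k\|_\alpha$ in the definitions gives
\begin{equation}\label{BG}
\begin{split}
|(Bk)(\eta)|&\leq c(\alpha)|\eta|\,e^{-\alpha|\eta|}\|k\|_\alpha,\\
|(Gk)(\eta)|&\leq e^{\alpha}E^+(\eta)\,e^{-\alpha|\eta|}\|k\|_\alpha .
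\end{split}
\end{equation}
For $\delta>0$, we have $ne^{-\delta n}\leq n^2e^{-\delta n}\leq\delta^{-2}$.
Hence $A_0$, $B$ and $C$ are bounded from $\K_\alpha$ to $\K_{\alpha-\delta}$,
and
\begin{equation}\label{Cb}
\|Ck\|_{\alpha-\delta}\leq
\delta^{-2}\bigl(\|a^-\|+e^{\alpha}\|a^+\|\bigr)\|k\|_\alpha .
\end{equation}

\begin{definition}
A \emph{classical solution} of \eqref{hier} in $\K_\alpha$ on a time interval
is a continuously differentiable map $t\mapsto u_t\in\K_\alpha$ that satisfies
\eqref{hier} and is such that $A_0u_t$, $Bu_t$ and, if $\eps>0$, also $Cu_t$
lie in $\K_\alpha$.
\end{definition}

Fix arbitrary real numbers $\alpha<\alpha^*$ and an arbitrary
$r_0\in\K_{\alpha^*}$. Set
\[
T(\alpha)=\frac{\alpha^*-\alpha}{c(\alpha)}
=\frac{\alpha^*-\alpha}{\langle a^+\rangle+\langle a^-\rangle e^{-\alpha}},
\]
with $T(\alpha)=\infty$ if both kernels vanish. The domination of dispersal by
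competition is the condition that, for some $\theta>0$,
\begin{equation}\label{dom}
a^+\leq\theta a^-\quad\text{a.e.},\qquad \theta e^{\alpha^*}<1 .
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{dom} and let $\eps\in(0,1]$. Then \eqref{hier} has exactly one
classical solution $r_{t,\eps}$ in $\K_\alpha$ on $[0,T(\alpha))$.
\end{theorem}

\begin{theorem}\label{T2}
For $\eps=0$, the same conclusion holds without \eqref{dom}.
\end{theorem}

\begin{theorem}\label{T3}
Assume \eqref{dom} and let $\tau\in(0,T(\alpha))$. There is a constant $K$,
independent of $\eps\in(0,1]$ and of $r_0$, such that
\[
\sup_{t\in[0,\tau]}\|r_{t,\eps}-r_t\|_\alpha\leq K\eps\|r_0\|_{\alpha^*}.
\]
\end{theorem}

\subsection{The proof of the statements}

A \emph{path} on $[0,\tau]$ is a sequence $u$ of continuous maps
$u^{(n)}:[0,\tau]\to\mathcal{L}_n$. The operators of Section~\ref{Sec2} take
paths to paths. Given a path $f$, we say that $u$ solves
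\begin{equation}\label{inh}
\frac{d}{dt}u_t=L_\eps u_t+f_t,\qquad u_0=k,
\end{equation}
\emph{componentwise} if each $u^{(n)}$ is continuously differentiable and
\eqref{inh} holds in each $\mathcal{L}_n$. For $\beta>\beta'$, let
$\X_\tau(\beta,\beta')$ consist of the paths with
\[
\tn{u}:=\sup_{t\in[0,\tau]}\|u_t\|_{\beta-\lambda t}<\infty,
\qquad \lambda:=\frac{\beta-\beta'}{\tau}.
\]
This space is complete, being the $\ell^\infty$-sum of the spaces
$C([0,\tau];\mathcal{L}_n)$ with weighted supremum norms. We use two lemmas,
both proved in subsection~\ref{Lem}.

\begin{lemma}\label{main}
Let $\eps\in[0,1]$, and suppose that, for some $q\in[0,1)$,
\begin{equation}\label{H}
c(\beta')|\eta|+\eps e^{\beta}E^+(\eta)
\leq q\bigl(\lambda|\eta|+\eps E^-(\eta)\bigr).
\end{equation}
Then, for all $k\in\K_\beta$ and $f\in\X_\tau(\beta,\beta')$, the problem
\eqref{inh} has exactly one componentwise solution in $\X_\tau(\beta,\beta')$,
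and
\begin{equation}\label{est}
\tn{u}\leq\frac{\|k\|_\beta+\tau\tn{f}}{1-q}.
\end{equation}
\end{lemma}

\begin{lemma}\label{reg}
A componentwise solution of \eqref{hier} on $[0,\tau]$ that is bounded in
$\K_{\alpha+\delta}$ for some $\delta>0$ is a classical solution in
$\K_\alpha$.
\end{lemma}

Under the hypotheses of Theorem~\ref{T1} or Theorem~\ref{T2}, condition
\eqref{H} holds whenever
\begin{equation}\label{adm}
\beta\leq\alpha^*,\qquad \tau c(\beta')<\beta-\beta'.
\end{equation}
Indeed, for $\eps=0$ take $q=c(\beta')/\lambda$. For $\eps>0$, we have
$E^+\leq\theta E^-$ by \eqref{dom}, and we take
$q=\max\{c(\beta')/\lambda,\ \theta e^{\alpha^*}\}$.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
\emph{Uniqueness.} Let $v$ be the difference of two classical solutions in
$\K_\alpha$ on an interval $[0,t_0]$. Take $\tau=t_0/N$ with $N\in\mathbb{N}$
so large that $\tau c(\alpha-1)<1$. Since $v$ is bounded in $\K_\alpha$, its
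restriction to $[0,\tau]$ lies in $\X_\tau(\alpha,\alpha-1)$. It solves
\eqref{inh} with $k=0$ and $f=0$, so it vanishes by Lemma~\ref{main}. Applying
this on $N$ successive intervals gives $v=0$.

\emph{Existence.} Given $\tau\in(0,T(\alpha))$, choose $\delta>0$ with
\begin{equation}\label{delta}
\tau c(\alpha)<\alpha^*-\alpha-\delta .
\end{equation}
The pair $(\beta,\beta')=(\alpha^*,\alpha+\delta)$ satisfies \eqref{adm}.
Lemma~\ref{main}, with $k=r_0$ and $f=0$, gives a componentwise solution in
$\X_\tau(\alpha^*,\alpha+\delta)$. It is bounded in $\K_{\alpha+\delta}$, and
hence classical in $\K_\alpha$ by Lemma~\ref{reg}. By uniqueness, the solutions
for different $\tau$ fit together into one on $[0,T(\alpha))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\delta$ as in \eqref{delta}. The pairs $(\alpha^*,\alpha+\delta)$ and
$(\alpha^*-\delta,\alpha)$ have the same $\lambda$. Both satisfy \eqref{H}, for
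all $\eps\in[0,1]$, with $q=\max\{c(\alpha)/\lambda,\ \theta e^{\alpha^*}\}<1$.
The difference $v_t=r_{t,\eps}-r_t$ lies in
$\X_\tau(\alpha^*,\alpha+\delta)\subset\X_\tau(\alpha^*-\delta,\alpha)$ and
solves
\[
\frac{d}{dt}v_t=L_\eps v_t+\eps Cr_t,\qquad v_0=0 .
\]
By \eqref{est} for the first pair,
$\|r_t\|_{\alpha^*-\lambda t}\leq\|r_0\|_{\alpha^*}/(1-q)$. By \eqref{Cb},
\[
\|Cr_t\|_{\alpha^*-\delta-\lambda t}\leq
\frac{M\|r_0\|_{\alpha^*}}{\delta^2(1-q)},\qquad
M:=\|a^-\|+e^{\alpha^*}\|a^+\| .
\]
Now \eqref{est} for the second pair gives
\[
\sup_{t\in[0,\tau]}\|v_t\|_\alpha\leq\tn{v}\leq
\frac{\tau M}{\delta^2(1-q)^2}\,\eps\|r_0\|_{\alpha^*}. \qedhere
\]
\end{proof}

\subsection{The proof of Lemmas \ref{main} and \ref{reg}}\label{Lem}

\begin{proof}[Proof of Lemma \ref{main}]
Write $L_\eps=-D+J$, where $J=B+\eps G$ and $D$ is multiplication by
\[
D(\eta)=m|\eta|+\eps E^-(\eta)\geq0 .
\]
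Each component of $D$ is a bounded function. Hence a path $u$ solves
\eqref{inh} componentwise if and only if $u=g+\Phi u$, where
\[
g_t=e^{-tD}k+\int_0^te^{-(t-s)D}f_s\,ds,\qquad
(\Phi u)_t=\int_0^te^{-(t-s)D}Ju_s\,ds .
\]
In each component these are Riemann integrals of continuous
$\mathcal{L}_n$-valued functions. They define paths and respect
almost-everywhere inequalities.

Put $w_t(\eta)=e^{-(\beta-\lambda t)|\eta|}$. Then $\tn{u}\leq1$ means that
$|u_t|\leq w_t$ for all $t\in[0,\tau]$. For such $u$, apply \eqref{BG} with the
index $\beta-\lambda s\in[\beta',\beta]$, and then \eqref{H}:
\[
|Ju_s|\leq\bigl(c(\beta')|\eta|+\eps e^\beta E^+\bigr)w_s
\leq q\bigl(\lambda|\eta|+D\bigr)w_s .
\]
Since $dw_s/ds=\lambda|\eta|w_s$, it follows that
\begin{equation}\label{key}
|(\Phi u)_t|\leq q\int_0^t\frac{d}{ds}\Bigl(e^{-(t-s)D}w_s\Bigr)ds
=q\bigl(w_t-e^{-tD}w_0\bigr)\leq qw_t .
\end{equation}
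So the linear operator $\Phi$ has norm at most $q<1$ on
$\X_\tau(\beta,\beta')$. Also $\tn{g}\leq\|k\|_\beta+\tau\tn{f}$, because
$D\geq0$ and $w_s\leq w_t$ for $s\leq t$. Therefore $u=(1-\Phi)^{-1}g$ is the
only solution in this space, and it satisfies \eqref{est}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reg}]
Let $u$ be such a solution. Then $A_0u_t$, $Bu_t$ and $Cu_t$ are bounded in
$\K_{\alpha+\delta/2}\subset\K_\alpha$. Integrating the equation in each
component shows that $u$ is Lipschitz in $\K_{\alpha+\delta/2}$. Hence
$t\mapsto L_\eps u_t$ is continuous in $\K_\alpha$. The map
$t\mapsto r_0+\int_0^tL_\eps u_s\,ds$ is thus continuously differentiable in
$\K_\alpha$, with derivative $L_\eps u_t$, and it has the same components
as~$u$.
\end{proof}

\section{The Kinetic Equation}

\subsection{Solving the equation}

It remains to identify the limit for Poissonian data. The arguments here are
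standard. The integral form of \eqref{kin} and the use of uniqueness to obtain
the product form follow \cite[Section 4.1]{FKKK}.

\begin{theorem}\label{T4}
For every nonnegative $\varrho_0\in L^\infty(\R^d)$, the problem \eqref{kin}
has exactly one solution in $C^1([0,\infty);L^\infty(\R^d))$. It satisfies
\begin{equation}\label{rho}
0\leq\varrho_t\leq e^{\langle a^+\rangle t}\|\varrho_0\|_{L^\infty}.
\end{equation}
\end{theorem}

\begin{proof}
The right-hand sides of \eqref{kin} and of the modified equation
\[
\frac{d}{dt}\varrho_t=-\bigl(m+a^-\ast|\varrho_t|\bigr)\varrho_t
+a^+\ast|\varrho_t|
\]
are Lipschitz on bounded subsets of $L^\infty(\R^d)$. By the
Picard--Lindel\"of theorem, each equation has a unique maximal solution, which
is global unless its norm blows up in finite time. For the modified equation,
set $H_t=\int_0^t(m+a^-\ast|\varrho_s|)\,ds$. Then
\[
\varrho_t=e^{-H_t}\varrho_0
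+\int_0^te^{-(H_t-H_s)}\bigl(a^+\ast|\varrho_s|\bigr)ds\geq0,
\]
so $\varrho_t$ also solves \eqref{kin}. The same formula gives
\[
\|\varrho_t\|_{L^\infty}\leq\|\varrho_0\|_{L^\infty}
+\langle a^+\rangle\int_0^t\|\varrho_s\|_{L^\infty}\,ds .
\]
Gronwall's inequality yields \eqref{rho}, which excludes blow-up.
\end{proof}

\begin{corollary}\label{Cor}
Let $0\leq\varrho_0\leq e^{-\alpha^*}$ and $r_0=e(\varrho_0,\cdot)$. Then
$r_t=e(\varrho_t,\cdot)$ for $t\in[0,T(\alpha))$. If \eqref{dom} holds, then
$r_{t,\eps}\to e(\varrho_t,\cdot)$ in $\K_\alpha$ as $\eps\to0$, uniformly on
compact subsets of $[0,T(\alpha))$.
\end{corollary}

\begin{proof}
By the definition of $V$,
\[
\bigl(Ve(\varrho,\cdot)\bigr)(\eta)=\sum_{x\in\eta}
\bigl[-m\varrho-(a^-\ast\varrho)\varrho+a^+\ast\varrho\bigr](x)\,
e(\varrho,\eta\setminus x).
\]
The Leibniz rule thus shows that $e(\varrho_t,\cdot)$ solves \eqref{hier} with
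$\eps=0$ componentwise. For $\tau$ and $\delta$ as in \eqref{delta} and
$t\leq\tau$, the bound \eqref{rho} gives
$0\leq\varrho_t\leq e^{\tau c(\alpha)-\alpha^*}\leq e^{-\alpha-\delta}$. Hence
$\|e(\varrho_t,\cdot)\|_{\alpha+\delta}\leq1$. By Lemma~\ref{reg} this solution
is classical, so it equals $r_t$ by Theorem~\ref{T2}. The convergence follows
from Theorem~\ref{T3}.
\end{proof}

\subsection{Concluding remarks}\label{Concl}

The hierarchy was solved for large $m$ in \cite{FKK}. The results proved above
are due to \cite{FKKK}, whose estimates also implicitly contain the rate
$O(\eps)$. The idea of dominating $G$ by $E^-$ comes from these two papers. The
proof in \cite{FKKK} first builds a substochastic semigroup in a weighted
$L^1$-space by the Thieme--Voigt theorem and passes to its sun-dual. It then
expands the solution in powers of $B$, estimating the $l$-th term through
$2l+2$ spaces of the scale. Uniqueness takes a second iteration, and
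convergence takes a comparison of the semigroups followed by a termwise
comparison of the series. Lemma~\ref{main} replaces all of these steps.

The scheme of \cite{FKKK} was put in abstract form by Finkelshtein \cite{Fin}
and extended to time-dependent operators by Friesen \cite{Fr}, in both cases by
series expansions. Friesen and Kutoviy \cite{FrK} treat nonlinear perturbations
by a fixed point argument in a weighted space. In the abstract theorems of
these three papers, the evolution generated by the unperturbed part is assumed
to exist. For the present model that part is $A_0+\eps C$, so the quadratic
terms still need a separate construction.

The two devices used here are known separately. The weight $w_t$ is that of
\cite{Ukai,GST}, and taking the loss rate as an integrating factor is classical
for jump processes \cite{Feller}. What this note adds is that together they
make the whole hierarchy a contraction, uniformly in $\eps$ and on every
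compact subinterval of $[0,T(\alpha))$. The two strict inequalities
$\tau<T(\alpha)$ and $\theta e^{\alpha^*}<1$ of \cite{FKKK} are what gives
$q<1$.

For $\eps=1$, Kondratiev and Kozitsky \cite{KK}, starting from the same kind of
splitting as \cite{FKKK}, later showed that the solution issuing from a
sub-Poissonian state is global and remains the correlation function of a state.
These further properties are not addressed here, nor is the qualitative study
of \eqref{kin} in \cite[Section 4.2]{FKKK}. The weaker assumption of \cite{KK},
namely $E^+(\eta)\leq\theta E^-(\eta)+b|\eta|$ with $b\geq0$, does fit our
argument. If it holds and $\theta e^{\alpha^*}<1$, then \eqref{H} follows from
\eqref{adm} with $c$ replaced by $c+be^{\alpha^*}$. Theorems~\ref{T1}
and~\ref{T3} therefore remain true after the same replacement in $T(\alpha)$.

\end{document}
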